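\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\al=\alpha \let\be=\beta \let\de=\delta \let\ep=\varepsilon
\let\ga=\gamma \let\ka=\kappa \let\om=\omega \let\si=\sigma
\let\La=\Lambda \let\Om=\Omega \let\pa=\partial
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\caA}{\mathcal A}
\newcommand{\caC}{\mathcal C}
\newcommand{\caE}{\mathcal E}
\newcommand{\caM}{\mathcal M}
\newcommand{\caS}{\mathcal S}
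\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Limit states under random boundary conditions]
{The limit states of the Ising model with random boundary condition,
in all dimensions and at all subcritical temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure set of limit Gibbs measures of the Ising
ferromagnet under a symmetric i.i.d.\ boundary condition, for every
$d\ge2$ and every $\be>\be_c$. Along cubes of radii $k_1<k_2<\cdots$,
this set consists of the two pure phases if
$\sum_N k_N^{-(d-1)/2}<\infty$, and of all their mixtures otherwise.
This proves conjectures of Newman and Stein and of van Enter,
Neto\v cn\'y and Schaap. The main estimate says that in the cube of
radius $N$ the probability of seeing approximately a given non-trivial
mixture is of exact order $N^{-(d-1)/2}$. The proof uses no expansion.
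It combines a surgery on random-cluster configurations near the
boundary with monotonicity in the boundary spins and complete wetting.
\end{abstract}

\maketitle

\section{Introduction}

When several phases coexist, a boundary condition chosen without regard
to them need not select any one. The finite-volume Gibbs measures may
then fail to converge. Newman and Stein \cite{NS92,NS97} proposed that
this \emph{chaotic size dependence} occurs in spin glasses, and they
described it by means of metastates. The simplest short-range test case
is the Ising ferromagnet with independent symmetric boundary spins. Here
the prediction \cite{NS92} is that, in any dimension $d\ge2$ and at any
subcritical temperature, the system oscillates randomly between the pure
phases $\mu^+$ and $\mu^-$.

The rigorous results so far have been perturbative. Van Enter, Medved'
and Neto\v cn\'y \cite{EMN} assumed a low temperature and boundary bonds
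much weaker than the bulk bonds. They showed that $\mu^\pm$ are the only
limit points if $d\ge4$, and also along sparse sequences of cubes if
$d=2,3$. Van Enter, Neto\v cn\'y and Schaap \cite{ENS} treated boundary
bonds of full strength in $d=2$ by a multi-scale cluster expansion. They
reached the same conclusion for squares of radii $k_N\ge N^{2+\om}$,
$\om>0$, and $\be\ge\be_1(\om)$. Their key estimate bounds the
probability of seeing a mixture by $O(N^{-1/2+\al})$ for
$\be\ge\be_0(\al)$. They conjectured that the true order is $N^{-1/2}$.
They also conjectured that, at low temperature and along the full
sequence of cubes, the limit points are all the Gibbs measures if $d=2$,
all the translation-invariant ones if $d=3$, and only $\mu^\pm$ if
$d\ge4$. For $d=2$ and general $\be>\be_c$, the absence of interfaces
under generic boundary conditions is listed as an open problem in
\cite{CV}. See \cite{EEL1} for a survey and \cite{EEL2} for long-range
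chains.

In this paper we identify the set of limit points for every $d\ge2$,
every $\be>\be_c$ and every increasing sequence of cubes, with boundary
bonds of full strength. The proof has three steps.

First we exclude interfaces. We cut the random-cluster configuration
near the boundary along a small set of edges and flip the boundary
condition on large tiles. By concentration, the flips hardly change the
free energy. The idea of flipping the disorder in a Peierls argument
comes from the work of Ding and Zhuang \cite{DZ} on the random field
Ising model, and Ding, Liu and Xia \cite{DLX} combined it with coarse
graining. Those papers need weak disorder. Ours is strong, and we
compensate by choosing a favourable scale among many. Cutting along a
minimal section is a standard device in the $L^1$ theory of phase
coexistence, see \cite{BIV}.

Next we show that in a mixed state a positive fraction of the boundary
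spins have an influence of order one on the magnetization at the origin.
A bounded monotone function of $n$ random signs has total influence
$O(\sqrt n)$, so mixed states have probability $O(n^{-1/2})$.

Finally we show that every mixture occurs. Since the boundary spins are
discrete, one has to rule out that the weights of the two phases jump
over an interval. For this we use the complete wetting of a plus wall
\cite{FP}. It implies that a boundary spin surrounded by a large plus
patch has arbitrarily small influence.

Sections~\ref{s:setup} and~\ref{s:results} contain the notation and the
results. Section~\ref{s:geom} introduces the random-cluster
representation and its coarse graining. Interfaces are excluded in
Sections~\ref{s:dec} and~\ref{s:int}. The upper and lower bounds on the
probability of mixtures are proved in Sections~\ref{s:upper}
and~\ref{s:lower}. Two geometric lemmas are proved in
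Section~\ref{s:proofs}, and the wetting statement in the Appendix.

\section{Set-up}\label{s:setup}

Fix $d\ge2$ and $\be>\be_c(d)$, and let $\Om=\{-1,1\}^{\bbZ^d}$.
Distances and diameters in $\bbZ^d$ refer to the maximum norm
$\|\cdot\|$, and $x\sim z$ means that $x$ and $z$ are nearest
neighbours. Let $\La_N=\{x\in\bbZ^d:\|x\|\le N\}$. The boundary
$\pa\La_N$ consists of the sites $y\notin\La_N$ having a neighbour in
$\La_N$. This neighbour is unique and is denoted by $y'$. Throughout,
\[
 n=|\pa\La_N|=2d(2N+1)^{d-1}.
\]
For $\eta\in\Om$, the Gibbs measure $\mu_N^\eta$ is concentrated on the
configurations equal to $\eta$ outside $\La_N$, and
\[
 \mu_N^\eta(\si)\propto
 \exp\Bigl(\be\sum_{\{x,z\}\subset\La_N,\ x\sim z}\si_x\si_z
 +\be\sum_{y\in\pa\La_N}\eta_y\si_{y'}\Bigr).
\]
We fix a metric for the weak topology on the compact space $M(\Om)$ of
probability measures on $\Om$. Let $\mu^\pm$ be the pure phases, let
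$m^*=\mu^+(\si_0)>0$, and put
\[
 \caM=\{\al\mu^++(1-\al)\mu^-:\ 0\le\al\le1\},
 \qquad m_N(\eta)=\mu_N^\eta(\si_0).
\]
The segment $\caM$ is the set of all translation-invariant Gibbs measures
\cite{Bo06,Ra}. In particular, the measures with free boundary condition
converge to $\frac12(\mu^++\mu^-)$. If $d=2$, then $\caM$ is the set of
all Gibbs measures \cite{Aiz,Hi}.

Under $\bP$, with expectation $\bE$, the $\eta_x$ are independent and
uniform on $\{-1,1\}$. We say that a statement holds for \emph{typical}
$\eta$ if there is $c>0$ such that, for all large $N$, it holds on an
event that is determined by $\eta|_{\pa\La_N}$ and has probability at
least $1-e^{-cn}$. Error terms $o(1)$ in such a statement are uniform on
these events. Unnumbered positive constants $c,C$ may change from line to
line and never depend on $N$ or $\eta$.

\section{Results}\label{s:results}

\begin{theorem}\label{t:main}
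Let $d\ge2$ and $\be>\be_c(d)$, and let $k_1<k_2<\cdots$ be positive
integers. Then, $\bP$-a.s., the set of weak limit points of
$(\mu_{k_N}^\eta)_{N\ge1}$ equals
\[
 \{\mu^+,\mu^-\}\quad\text{if }\sum_Nk_N^{-(d-1)/2}<\infty,
 \qquad\qquad
 \caM\quad\text{if }\sum_Nk_N^{-(d-1)/2}=\infty .
\]
\end{theorem}

The choice $k_N=N$ gives the conjecture of \cite[Remark 3.2]{ENS}, in the
whole coexistence region.

\begin{corollary}
For every $\be>\be_c(d)$, the limit points of $(\mu_N^\eta)_{N\ge1}$ are
$\bP$-a.s.\ all the Gibbs measures if $d=2$, all the
translation-invariant Gibbs measures if $d=3$, and $\mu^+$ and $\mu^-$ if
$d\ge4$.
\end{corollary}

Our second result identifies the metastate and counts the visits to mixed
states.

\begin{theorem}\label{t:freq}
Let $d\ge2$ and $\be>\be_c(d)$.
\begin{enumerate}
\item[i)] $\bP$-a.s., $\frac1N\sum_{k=1}^N\de_{\mu_k^\eta}$ converges
weakly to $\frac12(\de_{\mu^+}+\de_{\mu^-})$.
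\item[ii)] Let $B\subset M(\Om)$ be open, with $B\cap\caM\ne\emptyset$
and $\mu^+,\mu^-\notin\bar B$. Then, $\bP$-a.s.,
$\#\{k\le N:\mu_k^\eta\in B\}$ is of exact order $\sqrt N$ if $d=2$, is
of exact order $\log N$ if $d=3$, and stays bounded if $d\ge4$.
\end{enumerate}
\end{theorem}

We deduce the two theorems from the following proposition, whose proof
occupies the rest of the paper.

\begin{proposition}\label{p:key}
Let $d\ge2$ and $\be>\be_c(d)$.
\begin{enumerate}
\item[i)] For typical $\eta$, $\dist(\mu_N^\eta,\caM)=o(1)$.
\item[ii)] If $-m^*<a<b<m^*$, then there are $c,C>0$ such that, for all
large $N$,
\[
 cN^{-(d-1)/2}\le\bP\{a<m_N<b\}\le CN^{-(d-1)/2}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}\label{r:law}
Since $m_N(-\eta)=-m_N(\eta)$, part i) and the upper bound in ii) already
imply that $m_N$ converges in law to $\frac12(\de_{m^*}+\de_{-m^*})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
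By i) and the Borel--Cantelli lemma, $\dist(\mu_N^\eta,\caM)\to0$ a.s.
The map $\mu\mapsto\mu(\si_0)$ is continuous, and it is a homeomorphism
of $\caM$ onto $[-m^*,m^*]$. It is therefore enough to find the limit
points of $(m_{k_N})$. These variables are independent, because the sets
$\pa\La_k$ are disjoint. By Remark~\ref{r:law} and the second
Borel--Cantelli lemma, $m^*$ and $-m^*$ are a.s.\ limit points. By ii), an
interval $(a,b)$ with rational endpoints in $(-m^*,m^*)$ is a.s.\ visited
finitely often if the series converges, and infinitely often if it
diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:freq}]
By Remark~\ref{r:law} and the strong law for bounded independent
variables, the empirical distribution of $m_1,\dots,m_N$ converges a.s.\
to $\frac12(\de_{m^*}+\de_{-m^*})$. Together with
$\dist(\mu_N^\eta,\caM)\to0$, this gives i).

For ii), compactness gives non-empty open intervals $I\subset I'$, with
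closures in $(-m^*,m^*)$, such that
$\mu(\si_0)\in I\Rightarrow\mu\in B\Rightarrow\mu(\si_0)\in I'$ for all
$\mu$ close enough to $\caM$. If independent events have probabilities
with a divergent sum, then the number of the first $N$ that occur is
a.s.\ asymptotic to its mean. Apply this, or the Borel--Cantelli lemma if
$d\ge4$, to the events $\{m_k\in I\}$ and to the events $\{m_k\in I'\}$.
\end{proof}

\section{Geometrical representation of the model}\label{s:geom}

\subsection*{Random clusters}
We refer to \cite{Gr} for the standard facts recalled here. For a cube
$Q$, let $E(Q)$ be the set of edges with both ends in $Q$. We identify an
edge configuration $\om$ with its set of open edges. The random-cluster
measure on $E(Q)$ with boundary condition $\xi$ is
\[
 \phi_Q^\xi(\om)\propto(e^{2\be}-1)^{|\om|}\,2^{k^\xi(\om)} .
\]
Here $\xi$ is a partition of the sites on the faces of $Q$, and
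$k^\xi(\om)$ counts clusters after the sites of each class have been
identified. Conditioning on the edges outside $E(Q')$, for a cube
$Q'\subset Q$, gives a measure $\phi_{Q'}^{\xi'}$; this is the Markov
property. Each edge is closed with conditional probability at least
$e^{-2\be}$, given all the others. We write $\phi^0$ for the measure on
$E(\La_N)$ with free boundary condition.

Let $\Phi_N^\eta$ be the Edwards--Sokal coupling. One samples $\si$ from
$\mu_N^\eta$ and then opens, independently with probability
$1-e^{-2\be}$, each edge that meets $\La_N$ and joins equal spins. Given
$\om$, the clusters not meeting $\pa\La_N$ carry independent uniform
spins. The two sets $\pa^\pm=\{y\in\pa\La_N:\eta_y=\pm1\}$ are never
connected to each other.

For $A\subset\La_N$ put $h_\eta(A)=\be\sum_{y\in\pa\La_N:\,y'\in A}\eta_y$.
Summing over the spins shows that the restriction of $\om$ to $E(\La_N)$
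has the law
\begin{equation}\label{e:tilt}
 \frac{\phi^0(\om)\,w(\om,\eta)}{Z(\eta)},\qquad
 w(\om,\eta)=\prod_{\caC}\cosh h_\eta(\caC),\qquad
 Z(\eta)=\phi^0[w(\cdot,\eta)] ,
\end{equation}
where the product runs over the clusters of $\om$ in $\La_N$. Note that
$1\le w\le e^{\be n}$, and that changing one $\eta_y$ changes
$\log Z(\eta)$ by at most $2\be$.

\subsection*{Blocks}
Let $K$ be a large even integer. To each \emph{index} $i\in\bbZ^d$ we
attach the block $B_i=Ki+\La_K$ and the cell $Ki+[-K/2,K/2)^d$. The index
$i$ is \emph{good} if $\om\cap E(B_i)$ has a cluster meeting all faces of
$B_i$, called the crossing cluster, and all its other clusters have
diameter less than $K/2$. Otherwise $i$ is \emph{bad}. The crossing
clusters of neighbouring good indices intersect. For every $\be>\be_c$,
\begin{equation}\label{e:pisztora}
 \lim_{K\to\infty}\ \min_\xi\ \phi_{\La_{2K}}^\xi\{0\text{ is good}\}=1 .
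\end{equation}
For $d\ge3$ this is \cite[Theorem 3.1]{Pi} combined with \cite{Bo05}. For
$d=2$ see \cite{CM}. In that case it also follows directly from
exponential decay in the dual model with wired boundary condition
\cite{DRT}, since $0$ is good when no dual path of diameter $K/10$ meets
$B_0$.

Let $Q$ be a cube of side $L$, that is, with $L^d$ sites. Let $\bbB(Q)$
be a largest cube of indices $i$ satisfying $Ki+\La_{2K}\subset Q$. Let
$\bbG(Q)$ be the nearest-neighbour component of good indices in $\bbB(Q)$
that has more than $\frac34|\bbB(Q)|$ elements. The crossing clusters of
its blocks lie in one cluster of $\om\cap E(Q)$, the \emph{giant} of $Q$.
If there is no such component, then $\bbG(Q)$ and the giant are empty. Put
\begin{align*}
 Q^\circ&=\{x\in Q:\ \dist(x,Q^c)>2\sqrt L\},\\
 V(Q)&=\{x\in Q^\circ:\ x\text{ is connected to a site at distance}
 \ge\sqrt L,\ x\text{ is not in the giant}\}.
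\end{align*}
The set $V(Q)$ depends only on the edges in $E(Q)$. The next lemma is a
Peierls estimate in the spirit of \cite{DP,Pi}. It is proved in
Section~\ref{s:proof-cg}.

\begin{lemma}\label{l:cg}
Let $\ka>0$. For every sufficiently large $K$ there are $C_1,c_1>0$ such
that the following hold for all cubes $Q$ of sufficiently large side $L$
and all $\xi$.
\begin{enumerate}
\item[i)] $\phi_Q^\xi\{|V(Q)|>C_1t^{d/(d-1)}\}\le e^{-t}$ for all $t\ge1$.
\item[ii)] $\phi_Q^\xi\{|\bbL\setminus\bbG(Q)|>\ka|\bbL|\}\le
e^{-c_1L^{d-1}}$ for each face $\bbL$ of $\bbB(Q)$.
\item[iii)] $\phi_Q^\xi\{i\notin\bbG(Q)\}\le\ka$ for each $i\in\bbB(Q)$.
\end{enumerate}
\end{lemma}

In Sections~\ref{s:dec} and~\ref{s:int} we fix one value of $K$ for which
i) holds. These two sections prove that, for a typical boundary
condition, the two signs do not both reach the bulk.

\begin{theorem}\label{t:int}
Let $0<\theta<1$. For typical $\eta$,
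\[
 \Phi_N^\eta\{\La_{\theta N}\text{ is connected both to }\pa^+
 \text{ and to }\pa^-\}\le\exp(-N^{1/5}).
\]
\end{theorem}

\section{Decoupling from the boundary}\label{s:dec}

By \eqref{e:tilt}, an arbitrary boundary condition increases the
probability of an event by a factor of at most $e^{\be n}$, which is
enough to pay for an interface. We show that, for a typical boundary
condition and beyond a bounded distance from the boundary, the rate $\be$
can be replaced by any positive number.

\begin{proposition}\label{p:dec}
For every $\ep>0$ there is an integer $D$ such that, for typical $\eta$,
every event $\caE$ determined by the edges of $E(\La_{N-D})$ satisfies
\[
 \Phi_N^\eta(\caE)\le e^{\ep n}\max_\xi\phi_{\La_{N-D}}^\xi(\caE)+e^{-n}.
\]
\end{proposition}

The construction has three parameters, chosen in this order and before
$N$: a small $\de>0$ with $1/\de$ an integer, an integer $J$, and a large
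integer $D_1$. Define the scales
\[
 L_j=D_j/\de,\qquad D_{j+1}=2L_j\quad(1\le j\le J),\qquad D=D_{J+1}.
\]
The \emph{depth} of $x\in\La_N$ is $N-\|x\|$. The \emph{shell} is the
edge set $E(\La_N)\setminus E(\La_{N-D})$.

For each $j\le J$, place disjoint $(d-1)$-dimensional cubes of side $L_j$
in the faces of $\La_N$. We call them \emph{$j$-tiles}. We require that
each tile is at distance more than $D$ from the other faces, and that the
$j$-tiles cover all but $o(n)$ sites of depth $0$. There are at most
$n/L_j^{d-1}$ of them. For a $j$-tile $T$ and $0\le u\le v\le D$, let
$T[u,v]$ be the set of sites reached from $T$ by between $u$ and $v$
steps in the inward normal direction. Put
\[
 Q_T=T[D_j,D_j+L_j-1],\qquad U_T=V(Q_T)\cup(Q_T\setminus Q_T^\circ).
\]
The cubes $Q_T$, over all tiles of all scales, are disjoint, and their
edges lie in the shell. The $j$-tile $T$ is \emph{regular} if
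$|U_T|\le\de^2L_j^d$. The scale $j$ is \emph{regular} if the irregular
$j$-tiles cover at most $\de n$ sites.

\begin{lemma}\label{l:scale}
Given $\de$, there is $J$ such that, for $D_1$ and then $N$ large enough,
\[
 \phi^0\{\text{no scale }j\le J\text{ is regular}\}\le e^{-(\be+1)n}.
\]
\end{lemma}

\begin{proof}
If $D_1$ is large, then $|Q_T\setminus Q_T^\circ|\le\de^2L_j^d/2$. By
Lemma~\ref{l:cg}\,i) and the Markov property, $T$ is therefore irregular
with probability at most $e^{-c_\de|T|}$, given all edges outside
$E(Q_T)$. The constant $c_\de=(\de^2/2C_1)^{(d-1)/d}$ does not depend on
the scale. If no scale is regular, the sizes of the irregular tiles add
up to at least $J\de n$. There are at most $2^{Jn/L_1}$ families of
tiles. So the probability in question is at most
\[
 2^{Jn/L_1}e^{-c_\de\de Jn}\le e^{-c_\de\de Jn/2}
\]
when $D_1$ is large. Take $J\ge2(\be+1)/(c_\de\de)$.
\end{proof}

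Let $\caS$ be the set of sign patterns $s\in\{-1,1\}^{\pa\La_N}$ with the
following property: for some $j\le J$, the sign $s_y$ depends only on the
$j$-tile containing $y'$, and equals $1$ if there is no such tile. We
write $s\eta$ for the pointwise product. For $D_1$ and $N$ large,
\begin{equation}\label{e:signs}
 |\caS|\le J2^{n/L_1}\le e^{\de n}.
\end{equation}
The next lemma says that, up to a small error, whatever a configuration
gains from the boundary condition can be gained by a pattern in $\caS$,
with no help from the interior. It is proved in
Section~\ref{s:proof-surgery}.

\begin{lemma}\label{l:surgery}
There is $C=C(d)$ such that the following holds for small $\de$, any $J$,
and $D_1$ and then $N$ large enough. Fix $\eta$. To each configuration
$\zeta$ on the shell that has a regular scale, one can assign
$\zeta'\subset\zeta$ and $s\in\caS$ so that:
\begin{enumerate}
\item[i)] $|\zeta\setminus\zeta'|\le C\de n$, and the set
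$\zeta\setminus\zeta'$ takes at most $e^{C\de\log(1/\de)n}$ values as
$\zeta$ varies;
\item[ii)] $w(\om,\eta)\le e^{C\de n}w(\tilde\om,s\eta)$ for all
$\om,\tilde\om\subset E(\La_N)$ whose restrictions to the shell are
$\zeta$ and $\zeta'$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:dec}]
In this proof $C$ depends only on $d$ and $\be$. Write
$\bar\phi=\max_\xi\phi^\xi_{\La_{N-D}}(\caE)$, and let $\phi^0(\zeta)$
denote the marginal on the shell. Closing an edge does not decrease the
number of clusters, so
$\phi^0(\zeta)\le e^{2\be|\zeta\setminus\zeta'|}\phi^0(\zeta')$. The
Markov property gives $\phi^0(\caE\mid\zeta)\le\bar\phi$. Hence, for
$\zeta$ having a regular scale, Lemma~\ref{l:surgery} yields
\[
 \phi^0(\zeta)\,\phi^0[w(\cdot,\eta)\one_\caE\mid\zeta]
 \le e^{C\de n}\,\bar\phi\ \phi^0(\zeta')\,
 \phi^0[w(\cdot,s\eta)\mid\zeta'] .
\]
Group these $\zeta$ according to the pair $(\zeta\setminus\zeta',s)$. On
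each group the map $\zeta\mapsto\zeta'$ is injective, so the right-hand
sides add up to at most $e^{C\de n}\bar\phi\,Z(s\eta)$. By
Lemma~\ref{l:scale} and $w\le e^{\be n}$, the configurations with no
regular scale contribute at most $e^{-n}$. Using \eqref{e:tilt},
\eqref{e:signs} and $Z\ge1$, we obtain for every $\eta$
\begin{equation}\label{e:determ}
 \Phi_N^\eta(\caE)\le e^{C\de\log(1/\de)n}\,\bar\phi\,
 \max_{s\in\caS}\frac{Z(s\eta)}{Z(\eta)}+e^{-n}.
\end{equation}

For fixed $s$, the configuration $s\eta$ has the same law as $\eta$. The
bounded differences inequality \cite{McD} and \eqref{e:signs} give
\[
 \bP\Bigl\{\max_{s\in\caS}|\log Z(s\eta)-\bE\log Z|>\frac{\ep n}4\Bigr\}
 \le2\exp\Bigl(\de n-\frac{\ep^2n}{32\be^2}\Bigr).
\]
Choose $\de\le\ep^2/(64\be^2)$ so small that
$C\de\log(1/\de)\le\ep/2$. The pattern $s\equiv1$ belongs to $\caS$.
Hence, for typical $\eta$, the maximum in \eqref{e:determ} is at most
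$e^{\ep n/2}$.
\end{proof}

\section{Absence of interfaces}\label{s:int}

For an integer $r\le N$, let $A_r^\pm$ be the set of sites of $\La_r$
joined to $\pa^\pm$ by an open path that uses no edge of $E(\La_r)$.
These sites have norm $r$. Put
\[
 \nu_r=\min(|A_r^+|,|A_r^-|).
\]
Then $\nu_r=0$ if and only if $\La_r$ is not connected to both $\pa^+$
and $\pa^-$.

Condition $\Phi_N^\eta$ on the edges outside $E(\La_r)$. These edges
determine $A_r^\pm$. They also induce a partition $\xi$, for which
$\pa\La_N$ is regarded as one vertex. The conditional law on $E(\La_r)$ is
\begin{equation}\label{e:cond}
 \phi_{\La_r}^\xi(\,\cdot\mid\pa^+\not\leftrightarrow\pa^-)
 \ \le\ e^{4d\be\nu_r}\,\phi_{\La_r}^\xi(\cdot).
\end{equation}
The inequality holds because $\pa^+$ and $\pa^-$ are disconnected as soon
as the at most $2d\nu_r$ edges of $E(\La_r)$ touching the smaller of
$A_r^\pm$ are closed. If $\nu_r=0$, the conditional law is exactly
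$\phi^\xi_{\La_r}$.

\begin{proof}[Proof of Theorem~\ref{t:int}]
We use an iteration like the one behind density estimates for minimal
surfaces. Let $\theta N\le r\le N$. The giant of $\La_r$ is disconnected
from at least one of $\pa^\pm$, say from $\pa^-$. Then
$A_{r'}^-\subset V(\La_r)$ for all $r'\le r-4\sqrt N$, and these sets are
disjoint. Hence
\begin{equation}\label{e:coarea}
 \sum_{r'\le r-4\sqrt N}\nu_{r'}\le|V(\La_r)| .
\end{equation}

Let $\ep>0$ be small, take $D$ from Proposition~\ref{p:dec}, and put
$r_0=N-D$. Consider the inequalities
\begin{align}
 |V(\La_{r_0})|&\le C_1(2\ep n)^{d/(d-1)},\label{e:start}\\
 |V(\La_r)|&\le C_1\bigl(4d\be\nu_r+N^{1/4}\bigr)^{d/(d-1)}
 \qquad(\theta N\le r\le N).\label{e:step}
\end{align}
By Lemma~\ref{l:cg}\,i) and Proposition~\ref{p:dec}, for typical $\eta$,
\eqref{e:start} fails with probability at most $e^{-\ep n}+e^{-n}$. By
Lemma~\ref{l:cg}\,i) and \eqref{e:cond}, \eqref{e:step} fails for some
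$r$ with probability at most $Ne^{-N^{1/4}}$. It remains to show that
\eqref{e:start} and \eqref{e:step} imply $\nu_r=0$ for some
$r\ge\theta N$.

Put $u_k=2^{-k}\ep n$ and $C_2=C_1(4d\be+2)^2$. For all $k$ with
$u_k\ge N^{1/4}$ we construct radii $r_k$ such that
\begin{equation}\label{e:ind}
 |V(\La_{r_k})|\le C_2u_k^{d/(d-1)}.
\end{equation}
For $k=0$ this follows from \eqref{e:start}. Given \eqref{e:ind}, look at
the $\lceil2C_2u_k^{1/(d-1)}\rceil$ largest integers not exceeding
$r_k-4\sqrt N$. By \eqref{e:coarea}, one of them, $r_{k+1}$, satisfies
$\nu_{r_{k+1}}\le u_{k+1}$. If $u_{k+1}\ge N^{1/4}$, then \eqref{e:step}
gives \eqref{e:ind} for $k+1$.

After $O(\log N)$ steps we have $u_k<2N^{1/4}$, and so
$|V(\La_{r_k})|\le4C_2\sqrt N$. By \eqref{e:coarea}, the integer $\nu_r$
then vanishes for some $r\ge r_k-O(\sqrt N)$. Every radius used in this
construction is at least
\[
 N-D-2C_2(\ep n)^{1/(d-1)}\sum_{k\ge0}2^{-k/(d-1)}-O(\sqrt N\log N).
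\]
Since $C_2$ does not depend on $\ep$, this exceeds $\theta N$ if $\ep$ is
small and $N$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}\,i)]
Let $A\subset\bbZ^d$ be finite with $|A|$ even, let
$\si_A=\prod_{x\in A}\si_x$, and let $r=\lfloor N/2\rfloor$. Condition on
the edges outside $E(\La_r)$ and suppose that $\nu_r=0$. All sites of
$\La_r$ connected to $\pa\La_N$ then have the same spin. So the
conditional expectation of $\si_A$ is the $\phi^\xi_{\La_r}$-probability
that every cluster, after the identifications $\xi$, contains an even
number of sites of $A$. By monotonicity in $\xi$, it lies between the
expectations of $\si_A$ in $\La_r$ with free boundary condition and in
$\La_{r-1}$ with plus boundary condition. Both tend to $\mu^+(\si_A)$.

Now let $\mu$ be a limit point of $\mu_N^{\eta_N}$, where each $\eta_N$
is typical in the sense of Theorem~\ref{t:int} with $\theta=\frac12$.
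Then $\mu$ is a Gibbs measure with the same even correlations as
$\mu^+$. Its spin flip $\check\mu$ therefore satisfies
$\mu+\check\mu=\mu^++\mu^-$. Uniqueness of the extremal decomposition
gives $\mu\in\caM$, and the claim follows by compactness.
\end{proof}

\section{Influence of the boundary spins}\label{s:upper}

Let $\eta^{y,\pm}$ be $\eta$ with the spin at $y$ set to $\pm1$, and put
$\nabla_yf(\eta)=f(\eta^{y,+})-f(\eta^{y,-})$. If each function $\psi_y$
is independent of the coordinate $\eta_y$, then
\begin{equation}\label{e:parts}
 \bE\Bigl[f\sum_{y\in\pa\La_N}\psi_y\eta_y\Bigr]
 =\frac12\sum_{y\in\pa\La_N}\bE[\psi_y\nabla_yf].
\end{equation}
In this section covariances refer to $\Phi_N^\eta$. Put
$G(x)=\Cov(\si_x,\si_0)$. By the FKG inequality, $0\le G\le1$.

\begin{lemma}\label{l:harnack}
Let $\tau=\tanh2\be$ and $\ga=\be/\cosh^2(2d\be)$. For every $\eta$:
\begin{enumerate}
\item[i)] $\frac\tau2G(y')\le\nabla_ym_N\le\frac\tau{1-\tau}G(y')$ for
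all $y\in\pa\La_N$;
\item[ii)] $G(x)\ge\ga\,G(z)$ for all $x,z\in\La_N$ with $x\sim z$ and
$x\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flipping $\eta_y$ multiplies the Gibbs weights by a constant times
$1-\tau\eta_y\si_{y'}$. Hence
\[
 \nabla_ym_N=\frac{\tau\,G(y')}{1-\tau\eta_y\,\mu_N^\eta(\si_{y'})},
\]
which gives i). For ii), the conditional expectation of $\si_x$ given all
other spins is $t_x=\tanh(\be\sum_{v\sim x}\si_v)$, so
$G(x)=\Cov(t_x,\si_0)$. The function $t_x-\ga\si_z$ is increasing, and
the FKG inequality applies.
\end{proof}

\begin{proposition}\label{p:infl}
For every $0\le b<m^*$ there is $c_2>0$ such that, for typical $\eta$,
\[
 |m_N(\eta)|\le b\quad\Longrightarrow\quad
 \sum_{y\in\pa\La_N}G(y')\ge c_2n .
\]
\end{proposition}

\begin{proof}
Put $\ka=(m^*-b)/11$. Let $\chi_i$ be the spin of the crossing cluster of
$B_i$ if $i$ is good, and let $\chi_i=0$ otherwise. Given $\si$, the
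edges are independent. So, for $B_i\subset\La_N$, the conditional
expectation $g_i$ of $\chi_i$ given $\si$ is an odd function of the spins
in $B_i$. It satisfies $|g_i|\le1$ and does not depend on $N$ or $\eta$.

In the Edwards--Sokal coupling of $\mu^+$ there is a.s.\ an infinite
cluster, and its spin is $+1$. If it meets the cell of $0$ and $0$ is
good, then $\chi_0=1$. By \eqref{e:pisztora} we may therefore choose $K$
so large that $\mu^+(g_0)\ge1-\ka$ and that Lemma~\ref{l:cg} holds for
this $\ka$. The function $g_0\si_0$ is even. Thus, for typical $\eta$
with $|m_N|\le b$, Proposition~\ref{p:key}\,i) gives
\begin{equation}\label{e:centre}
 \Cov(\chi_0,\si_0)\ge\mu^+(g_0\si_0)-b-o(1)\ge m^*-\ka-b-o(1)
 =10\ka-o(1).
\end{equation}

Next we move this covariance to a bounded depth. Take $D$ from
Proposition~\ref{p:dec} with $\ep=c_1/(4d)$. Let $Q=\La_{N-D}$, and let
$\bbL$ be a face of $\bbB(Q)$. By that proposition and
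Lemma~\ref{l:cg}\,ii), for typical $\eta$ we have
$|\bbL\setminus\bbG(Q)|\le\ka|\bbL|$ with probability $1-o(1)$.

Fix $\theta<1$ with $\theta^d>\frac12$, and let $Q'=\La_{\theta N}$. By
Theorem~\ref{t:int}, \eqref{e:cond} and Lemma~\ref{l:cg}\,iii), for
typical $\eta$ we have $0\in\bbG(Q')$ with probability at least
$1-\ka-o(1)$.

Suppose that both events occur. Then
$|\bbG(Q)|>\frac34|\bbB(Q)|$ and $|\bbG(Q')|>\frac14|\bbB(Q)|$. The two
sets therefore intersect, and so $0\in\bbG(Q')\subset\bbG(Q)$. It follows
that $\chi_i=\chi_0$ for all but $\ka|\bbL|$ of the indices $i\in\bbL$.
Let $\bar\chi$ be the average of $\chi_i$ over $\bbL$. We have shown that
$\Phi_N^\eta[\,|\bar\chi-\chi_0|\,]\le4\ka+o(1)$. With \eqref{e:centre},
this gives for large $N$
\[
 \Cov(\bar\chi,\si_0)\ge10\ka-8\ka-o(1)\ge\ka .
\]

The function $\sum_{x\in B_i}\si_x-g_i$ is increasing. By the FKG
inequality,
\[
 \ka|\bbL|\le\sum_{i\in\bbL}\Cov(g_i,\si_0)
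 \le\sum_{i\in\bbL}\sum_{x\in B_i}G(x).
\]
Here $|\bbL|\ge cn$. Each site $x$ in the last sum has depth at most
$D+4K$ and occurs at most $3^d$ times. Apply Lemma~\ref{l:harnack}\,ii)
along a shortest segment from $x$ to a face of $\La_N$. This bounds the
sum by $C\sum_yG(y')$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{p:key}\,ii)]
By \eqref{e:parts} and the Cauchy--Schwarz inequality,
\[
 \sum_y\bE[\nabla_ym_N]=2\,\bE\Bigl[m_N\sum_y\eta_y\Bigr]\le2\sqrt n .
\]
All the $\nabla_ym_N$ are non-negative. Let $0\le b<m^*$. By
Lemma~\ref{l:harnack}\,i) and Proposition~\ref{p:infl}, the left-hand
side is at least $\frac12\tau c_2n\,(\bP\{|m_N|\le b\}-e^{-cn})$. Hence
$\bP\{|m_N|\le b\}\le C/\sqrt n$.
\end{proof}

\section{Occurrence of all mixtures}\label{s:lower}

We first show that some non-trivial mixture occurs with probability of
the right order.

\begin{lemma}\label{l:some}
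Let $b_0=(1-\frac12e^{-4\be})m^*$. Then
$\bP\{|m_N|\le b_0\}\ge c/\sqrt n$ for large $N$.
\end{lemma}

\begin{proof}
We use the following consequence of Harper's vertex isoperimetric theorem
\cite{Ha}. If $\caA\subset\{-1,1\}^n$ has uniform probability in
$[\frac12,\frac34]$, then the set of points at Hamming distance exactly
$1$ from $\caA$ has probability at least $c/\sqrt n$.

By Remark~\ref{r:law}, this applies to $\caA=\{m_N\le0\}$. Discard those
$\eta$ for which $\eta$ or one of its Hamming neighbours is not typical
in the sense of Proposition~\ref{p:key}\,i). They have probability at
most $(n+1)e^{-cn}$. Each remaining $\eta$ at distance $1$ from $\caA$
has $m_N(\eta)>0$ and a neighbour $\tilde\eta\in\caA$. It suffices to
show that $m_N(\eta)\le b_0$ when $N$ is large.

If this fails, then along a subsequence
\[
 \mu_N^\eta\to\al\mu^++(1-\al)\mu^-,\qquad
 \mu_N^{\tilde\eta}\to\tilde\al\mu^++(1-\tilde\al)\mu^-,
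\]
with $1-\al\le\frac14e^{-4\be}$ and $1-\tilde\al\ge\frac12$. On events
determined in $\La_N$ we have
$\mu_N^\eta\ge e^{-4\be}\mu_N^{\tilde\eta}$, and this inequality passes
to the limits. Since $\mu^+$ and $\mu^-$ are mutually singular, we get
$1-\al\ge\frac12e^{-4\be}$, a contradiction.
\end{proof}

To reach a prescribed interval we need boundary spins of small influence.
Let $W_R=\{1,\dots,R\}\times\{-R,\dots,R\}^{d-1}$. Let $\rho_R^\pm$ be
the Gibbs measure in $W_R$ whose boundary spins are $+1$ on the wall
$\{x_1=0\}$ and $\pm1$ elsewhere. With $e_1=(1,0,\dots,0)$, put
\[
 v_R=\rho_R^+(\si_{e_1})-\rho_R^-(\si_{e_1}).
\]
The next statement expresses complete wetting and belongs to the known
theory of the semi-infinite Ising model, see \cite{FP}. A short proof is
included in the Appendix.

\begin{lemma}\label{l:wet}
$v_R\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Proposition~\ref{p:key}\,ii)]
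Fix $R$ with $\frac\tau{1-\tau}v_R<b-a$. Call $y\in\pa\La_N$ \emph{soft}
if it is at distance more than $R$ from the other faces of $\pa\La_N$,
and $\eta_z=1$ for all $z\in\pa\La_N$ with $0<\|z-y\|\le R$. Let $\psi_y$
be the indicator that $y$ is soft. It does not depend on $\eta_y$. Put
\[
 Y=\sum_{y\in\pa\La_N}\psi_y\eta_y .
\]
The summands are centred and have a finite range of dependence, so
$\bE Y^2\le Cn$.

\emph{Step 1: each soft site has small influence.}
Let $y$ be soft, and consider the boundary condition $\eta^{y,+}$. Let
$W\subset\La_N$ be the copy of $W_R$ standing on the plus patch centred
at $y$. By the FKG inequality, the conditional expectation of $\si_{y'}$
given the spins outside $W$ lies in a fixed interval of length $v_R$. For
large $N$ we have $0\notin W$, and so $G(y')\le v_R$.
Lemma~\ref{l:harnack}\,i) gives
\begin{equation}\label{e:soft}
 0\le\nabla_ym_N<b-a\qquad\text{for soft }y .
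\end{equation}

\emph{Step 2: the soft sites together have large influence.}
Let $c_2$ be the constant of Proposition~\ref{p:infl} for $b_0$. Call
$y\in\pa\La_N$ \emph{remote} if no soft site lies within distance $R'$ of
it. Sites with disjoint patches are soft independently. We can therefore
fix $R'$ so that, for large $N$, each $y$ is remote with probability at
most $c_2/4$. By the bounded differences inequality, a typical $\eta$ has
at most $c_2n/2$ remote sites.

Suppose that $\eta$ is typical and $|m_N|\le b_0$. Since $G\le1$, the sum
of $G(y')$ over the non-remote $y$ is at least $c_2n/2$. By
Lemma~\ref{l:harnack}, each term of this sum is at most $C\nabla_zm_N$
for a soft site $z$ within distance $R'$ of $y$. Each $z$ is used a
bounded number of times. Hence $\sum_z\psi_z\nabla_zm_N\ge cn$. For all
other $\eta$ this sum is non-negative. By \eqref{e:parts} and
Lemma~\ref{l:some},
\begin{equation}\label{e:corr}
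 \bE[m_NY]\ge c\sqrt n .
\end{equation}

\emph{Step 3: moving the threshold.}
Let $f=m^*$ if $m_N>a$, and $f=-m^*$ otherwise. By Remark~\ref{r:law},
$\bE(f-m_N)^2\to0$. The Cauchy--Schwarz inequality gives
$\bE[(f-m_N)Y]=o(\sqrt n)$. So \eqref{e:corr} also holds with $f$ in
place of $m_N$.

On the other hand, $\nabla_yf$ vanishes unless
$m_N(\eta^{y,-})\le a<m_N(\eta^{y,+})$. By \eqref{e:soft},
\[
 \psi_y\nabla_yf\le2\cdot\one\{a<m_N(\eta^{y,+})<b\}.
\]
The event on the right has probability at most $2\,\bP\{a<m_N<b\}$. Using
\eqref{e:parts} once more, we conclude that
\[
 c\sqrt n\le\bE[fY]\le2n\,\bP\{a<m_N<b\}. \qedhere
\]
\end{proof}

\section{Proofs}\label{s:proofs}

It remains to prove the two geometric lemmas.

\subsection{Proof of Lemma~\ref{l:cg}}\label{s:proof-cg}

Write $\bbB=\bbB(Q)$ and $\bbG=\bbG(Q)$, and let $\ell=L/K+O(1)$ be the
side of $\bbB$. In this proof $C$ depends only on $d$.

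By \eqref{e:pisztora}, the Markov property and \cite{LSS}, the bad
indices in $\bbB$ are stochastically dominated by a Bernoulli field of
density $q$, where $q=q(K)\to0$ as $K\to\infty$. For site percolation
with parameter close enough to $1$, a cube of large side $\ell$ contains
an open cluster occupying more than three quarters of it with probability
at least $1-e^{-c\ell^{d-1}}$ \cite{DP}. Hence, for large $K$,
\begin{equation}\label{e:DP}
 \phi_Q^\xi\{\bbG=\emptyset\}\le e^{-c\ell^{d-1}} .
\end{equation}

Assume that $\bbG\ne\emptyset$. A \emph{hole} is a nearest-neighbour
component $H$ of $\bbB\setminus\bbG$. Its \emph{rim} $\Gamma(H)$ is the
set of its indices that have a neighbour in $\bbB\setminus H$. Such a
neighbour lies in $\bbG$, so all indices of the rim are bad. Both $H$ and
$\bbB\setminus H$ are connected. Therefore the rim is $*$-connected, that
is, connected by steps of maximum norm $1$ \cite{DP,Ti}. Since
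$|H|\le|\bbB|/4$, the isoperimetric inequality in a cube gives
\begin{equation}\label{e:iso}
 |H|\le C|\Gamma(H)|^{d/(d-1)} .
\end{equation}

For a family $\caA$ of $*$-connected subsets of $\bbB$, let $\Sigma_\caA$
be the total size of the rims that belong to $\caA$. Distinct rims are
disjoint, so
\begin{equation}\label{e:moment}
 \phi_Q^\xi\bigl[e^{\Sigma_\caA};\,\bbG\ne\emptyset\bigr]
 \le\prod_{S\in\caA}\bigl(1+(eq)^{|S|}\bigr)
 \le\exp\sum_{S\in\caA}(eq)^{|S|}.
\end{equation}
A given index lies in at most $C^k$ $*$-connected sets of size $k$. Call
a $*$-connected set \emph{long} if it has at least $L^{1/5}$ elements. If
$q$ is small and $L$ is large, the long sets contribute at most $1$ to
the last sum.

i) Let $x\in V(Q)$. Follow an open path from $x$ until it first reaches
distance at least $\sqrt L$. For large $L$, the cells it visits have
indices in $\bbB$. None of these indices is in $\bbG$. Indeed, the path
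would then contain a piece of diameter at least $K/2$ in the
corresponding block, and $x$ would be in the giant. So the index of the
cell of $x$ lies in a hole with at least $\sqrt L/K$ elements. By
\eqref{e:iso}, the rim of this hole is long.

Let $\caA$ be the family of long sets. Summing \eqref{e:iso} over the
holes with long rim gives $|V(Q)|\le CK^d\,\Sigma_\caA^{d/(d-1)}$. By
\eqref{e:DP} and \eqref{e:moment},
\[
 \phi_Q^\xi\{|V(Q)|>CK^d(3t)^{d/(d-1)}\}\le e^{1-3t}+e^{-c\ell^{d-1}} .
\]
This is at most $e^{-t}$ for $1\le t\le c\ell^{d-1}/2$. For larger $t$
the event in i) is empty if $C_1$ is large, because $|V(Q)|\le L^d$.

ii) Consider the line of $\bbB$ perpendicular to $\bbL$ through a point
of $H\cap\bbL$. It either meets $\Gamma(H)$ or lies entirely in $H$.
Hence
\[
 |H\cap\bbL|\le|\Gamma(H)|+|H|/\ell\le|\Gamma(H)|+|H|^{(d-1)/d}
 \le C|\Gamma(H)| .
\]
If $H$ meets $\bbL$, then either $\Gamma(H)$ meets $\bbL$, or
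$H\supset\bbL$ and $\Gamma(H)$ is long. Let $\caA$ consist of the
$*$-connected sets that are long or meet $\bbL$. Then
$|\bbL\setminus\bbG|\le C\Sigma_\caA$, and the last sum in
\eqref{e:moment} is at most $1+Cq|\bbL|$. The probability in ii) is
therefore at most
\[
 \exp\bigl(1+Cq|\bbL|-\ka|\bbL|/C\bigr)+e^{-c\ell^{d-1}},
\]
which suffices if $q$ is small.

iii) Suppose that $i$ lies in a hole whose rim has $k$ elements. By
\eqref{e:iso}, the rim lies within distance $Ck^2$ of $i$. So the
probability in iii) is at most
$e^{-c\ell^{d-1}}+\sum_{k\ge1}Ck^{2d}(Cq)^k$. This is at most $\ka$ for
small $q$ and large $L$. \qed

\subsection{Proof of Lemma~\ref{l:surgery}}\label{s:proof-surgery}

Again $C$ depends only on $d$. Let $j$ be the first regular scale of
$\zeta$, and write $L=L_j$. Below, a tile means a $j$-tile.

\emph{The cut.}
Let $T$ be a regular tile. The $\de L$ layers $T[u,u]$ with
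$D_j\le u<2D_j$ are disjoint subsets of $Q_T$. So for one of these
values, $u_T$, the set $P_T=U_T\cap T[u_T,u_T]$ has at most
$\de L^{d-1}$ sites. We call $T[0,u_T]$ the \emph{column} of $T$. The
columns are disjoint. Let $X$ consist of the following edges of the
shell:
\begin{enumerate}
\item[a)] for each regular $T$, the edges touching $P_T$;
\item[b)] for each regular $T$, the edges parallel to $T$ that leave its
column;
\item[c)] the edges touching a site of depth $0$ that lies in no regular
tile.
\end{enumerate}
Put $\zeta'=\zeta\setminus X$.

A regular tile contributes at most $2d\de L^{d-1}$ edges of type a), and
at most $2dL^{d-2}\cdot2D_j=4d\de L^{d-1}$ edges of type b). There are at
most $2d(\de n+o(n))$ edges of type c). Thus $|X|\le C\de n$.

The set $X$ is determined by $j$, the list of regular tiles, and the
pairs $(u_T,P_T)$. For small $\de$, a layer has at most
$\exp(2\de\log(1/\de)L^{d-1})$ subsets of size at most $\de L^{d-1}$. So,
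for each $j$, the number of possible sets $X$ is at most
\[
 \Bigl(1+Le^{2\de\log(1/\de)L^{d-1}}\Bigr)^{n/L^{d-1}}
 \le e^{3\de\log(1/\de)n},
\]
provided that $D_1$ is large. Given $X$, there are at most $2^{|X|}$
choices of $\zeta\setminus\zeta'$. This proves i).

\emph{The clusters after the cut.}
Regard $\zeta$ and $\zeta'$ as graphs on $\La_N$, and consider the
clusters of $\zeta'$ that contain a site of depth $0$. Call such a
cluster \emph{local} if it is contained in one column, or if it is a
single site isolated by c). Otherwise call it \emph{escaping}. A local
cluster does not meet $\La_{N-D}$. It is therefore a cluster of every
configuration that equals $\zeta'$ on the shell. For a regular tile $T$,
let $T^*$ be the set of its sites that lie in escaping clusters. By c),
the sets $T^*$ contain all sites of depth $0$ of the escaping clusters.

We claim that $T^*$ is contained in a single cluster of $\zeta$. Let
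$x\in T^*$, and follow a $\zeta'$-open path from $x$ until it leaves the
column. By a) and b), it leaves from a site $z\in T[u_T,u_T]$ with
$z\notin U_T$. Thus $z\in Q_T^\circ$ and $z\notin V(Q_T)$. But $z$ is
connected to $x\notin Q_T$, which is at distance more than $\sqrt L$.
Hence $z$ lies in the giant of $Q_T$ for the configuration $\zeta$. This
proves the claim.

Consequently, all escaping clusters lie in at most $n/L^{d-1}$ clusters
of $\zeta$. Deleting an edge creates at most one new cluster. So the
number $k$ of escaping clusters satisfies
\begin{equation}\label{e:few}
 k\le n/L^{d-1}+|X|\le C\de n .
\end{equation}

\emph{Comparison of the weights.}
For each regular $T$, choose $s_T\in\{-1,1\}$ with
$s_Th_\eta(T^*)=|h_\eta(T^*)|$. Put $s_y=s_T$ if $y'$ lies in the regular
tile $T$, and $s_y=1$ if it lies in none. Then $s\in\caS$. Define
\[
 \Pi=\exp\Bigl(\sum_{T\text{ regular}}|h_\eta(T^*)|\Bigr)
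 \prod_{\caC\text{ local}}\cosh h_\eta(\caC).
\]

Let $\om$ equal $\zeta$ on the shell, and let $k(\om)$ be its number of
clusters. Then
\[
 w(\om,\eta)=2^{-k(\om)}\sum_\si
 \exp\Bigl(\be\sum_{y\in\pa\La_N}\eta_y\si_{y'}\Bigr),
\]
where $\si\in\{-1,1\}^{\La_N}$ is constant on the clusters of $\om$. Such
a $\si$ is constant on each local cluster and, by the claim, on each
$T^*$. The exponent is therefore at most
\[
 \sum_{T\text{ regular}}|h_\eta(T^*)|
 +\sum_{\caC\text{ local}}\si_\caC\,h_\eta(\caC).
\]
Insert this bound, and extend the sum to all $\si$ that are constant on
the clusters of $\om\setminus X$. We get
\begin{equation}\label{e:w-up}
 w(\om,\eta)\le2^{k(\om\setminus X)-k(\om)}\,\Pi\le2^{|X|}\,\Pi .
\end{equation}

Now let $\tilde\om$ equal $\zeta'$ on the shell. For a local cluster we
have $h_{s\eta}(\caC)=\pm h_\eta(\caC)$, so its factor in $w$ is
unchanged by $s$. The escaping clusters lie in at most $k$ clusters of
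$\tilde\om$, and the values of $h_{s\eta}$ on these add up to
$\sum_T|h_\eta(T^*)|$. Since $\cosh u\ge e^u/2$,
\begin{equation}\label{e:w-down}
 w(\tilde\om,s\eta)\ge2^{-k}\,\Pi .
\end{equation}
Part ii) follows from \eqref{e:few}, \eqref{e:w-up} and
\eqref{e:w-down}. \qed

\section{Concluding remarks and some open questions}

The results above settle which Gibbs measures are seen along cubes under
a symmetric random boundary condition, and how often. By a gauge
transformation they also apply to the Mattis model with a fixed boundary
condition. Two finer questions are not answered here.

Proposition~\ref{p:key} gives the order of the probability of a mixture,
but not its asymptotic value. A full local limit theorem would say that,
after multiplication by $N^{(d-1)/2}$, the law of the weight $\al$ of the
plus phase converges on compact subsets of $(0,1)$ to a multiple of
$d\al/(\al(1-\al))$. This seems to require decay of correlations along
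the random wall within each phase, which our proof avoids.

The equality of the boundary and bulk couplings is used in an essential
way in Lemma~\ref{l:wet}. For the weak boundary bonds of \cite{EMN}, a
plus wall is only partially wet at low temperature. A different source of
small increments would be needed to show that every mixture occurs in
that model.

\appendix

\section{Complete wetting}

We prove Lemma~\ref{l:wet}. The first ingredient is a known
duplicate-variable inequality \cite{Le,FP}, whose proof we recall.

\begin{lemma}\label{l:dup}
Consider the Ising ferromagnet on a finite graph with two external fields
$h^+$ and $h^-$ such that $h^+\ge|h^-|$ at every site. Then
$\Cov_{h^+}(\si_x,\si_z)\le\Cov_{h^-}(\si_x,\si_z)$ for all $x,z$.
\end{lemma}

\begin{proof}
Take independent samples $\si^+$ and $\si^-$ of the two models. Put
$t=(\si^++\si^-)/2$, $q=(\si^+-\si^-)/2$ and $A=\{v:q_v\ne0\}$. Given
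$A$, the fields $q$ and $t$ are independent Ising models on $A$ and on
$A^c$. They have coupling $2\be$ and the non-negative external fields
$h^+-h^-$ and $h^++h^-$. The law of $A$ is proportional to the product of
their partition functions.

For an Ising model with coupling $2\be$ and field $g\ge0$, and for
$v\notin A$,
\[
 \frac{Z_{A\cup\{v\}}}{Z_A}
 =\Bigl\langle2\cosh\Bigl(g_v+2\be\sum_{u\in A,\,u\sim v}\si_u\Bigr)
 \Bigr\rangle_A .
\]
By Griffiths' inequalities this is increasing in $A$. Hence the law of
$A$ satisfies the FKG lattice condition. By the same inequalities, the
conditional mean of $q_x$ increases with $A$, and that of $t_z$
decreases. So $\Cov(q_x,t_z)\le0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wet}]
By the FKG inequality, $v_R$ is non-negative and non-increasing. For
$S\subset W_R$, let $\rho_{R,S}^\pm$ be $\rho_R^\pm$ conditioned on
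$\si\equiv1$ on $S$, and put
\[
 \Delta_S(x)=\rho_{R,S}^+(\si_x)-\rho_{R,S}^-(\si_x)\ge0 .
\]
These two measures are Ising models on $W_R\setminus S$ with fields
$h^+\ge|h^-|$. Add the same field $u\ge0$ at a site $z$ to both. By
Lemma~\ref{l:dup}, the difference of the means of $\si_x$ is
non-increasing in $u$. Letting $u\to\infty$, we see that $\Delta_S(x)$ is
non-increasing in $S$.

List the sites of $W_R$ as $x^1,x^2,\dots$ with non-decreasing first
coordinate, and let $S_k=\{x^1,\dots,x^{k-1}\}$. The two boundary
conditions differ on $O(R^{d-1})$ sites. Since $\log u-\log v\ge u-v$ for
$0<v\le u\le1$,
\[
 CR^{d-1}\ge\log\frac{\rho_R^+\{\si\equiv1\text{ on }W_R\}}
 {\rho_R^-\{\si\equiv1\text{ on }W_R\}}
 =\sum_k\log\frac{\rho_{R,S_k}^+\{\si_{x^k}=1\}}
 {\rho_{R,S_k}^-\{\si_{x^k}=1\}}
 \ge\frac12\sum_k\Delta_{S_k}(x^k).
\]
Suppose that $x^k$ has first coordinate $j<R$, and let
$S=\{x\in W_R:x_1\le j\}$. Then
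\[
 \Delta_{S_k}(x^k)\ge\ga\,\Delta_{S_k}(x^k+e_1)
 \ge\ga\,\Delta_S(x^k+e_1)\ge\ga\,v_{2R}.
\]
The first inequality holds because $\rho^+_{R,S_k}$ stochastically
dominates $\rho^-_{R,S_k}$, and the function $t_x-\ga\si_z$ from the
proof of Lemma~\ref{l:harnack} is increasing. The second holds because
$S_k\subset S$. The third follows from the FKG inequality, since
$W_R\setminus S$ is contained in $x^k+W_{2R}$ and stands on the same
wall. There are $(R-1)(2R+1)^{d-1}$ such sites $x^k$. Hence
$v_{2R}\le C/R$.
\end{proof}

\end{document}
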